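\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spann}{\operatorname{span}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On Hilbert's Fifth Problem for\\ Compact Diassociative Loops}
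\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A loop is diassociative if any two of its elements generate a group.
We determine the structure of diassociative topological loops on compact
connected manifolds, assuming no differentiability, no invariant metric and
no Moufang identity. Every such loop is a finite central quotient of a
product of a compact Lie group and finitely many loops on the $7$-sphere.

If the multiplication is $C^1$, then the spherical factors are Cayley loops
and the loop is analytic. On the other hand, we construct continuum many
diassociative loops on $\bS^7$ which admit no compatible $C^1$-structure.
Hilbert's fifth problem for compact connected diassociative loops therefore
has a positive answer in dimensions at most $6$ and a negative answer in
every other dimension.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

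Let $L$ be a {\it topological loop}, i.e., a Hausdorff space with a continuous
multiplication and a unit $1$, in which the equations $ax=b$ and $ya=b$ have
unique solutions depending continuously on $(a,b)$ (see \cite{HS90} for a
survey). It is called {\it diassociative} if any two elements lie in a
subgroup. By Moufang's Theorem, this holds for the {\it Moufang loops}, which
are defined by the identity $(xy)(zx)=(x(yz))x$. The basic non-associative
example is the {\it Cayley loop} $\bS^7$ of unit octonions.

Diassociativity is the condition under which the Campbell--Hausdorff formula
makes sense, and Mal'cev based his Lie theory of analytic loops on it
(\cite{Ma55}). Whether the solution of Hilbert's fifth problem
(\cite{vN33}, \cite{MZ55}) extends to these loops is a question as old as
this theory and its topological counterpart (cf.\ \cite{Ma55}, \cite{Ho58},
\cite{HS90}). To our knowledge it has remained open even in the compact case.
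For a diassociative loop $L$ on a compact connected manifold, it leads to
three questions:
\begin{description}
\item[\rm(1)] Does $L$ decompose as a compact Lie group does, and what are
its non-associative factors?
\item[\rm(2)] How much differentiability forces $L$ to be analytic?
\item[\rm(3)] Is $L$ analytic without any further assumption?
\end{description}

We answer these questions below. Section~\ref{sec:2} lists the classical
results we use, and in Section~\ref{sec:3} we show that $L$ is covered by
maximal connected abelian subgroups, any two of which are conjugate.
Such a subgroup $T$ is topologically generated by one element, so that two of
them generate a group. This is our only source of associativity.
In Section~\ref{sec:4} we attach to each root of $T$ a subloop which replaces
the root subgroup $\SU(2)$, and in Section~\ref{sec:5} we show that it is
covered by $\bS^3$ or by a homotopy $7$-sphere. In Section~\ref{sec:6} we
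prove that root subgroups with linearly independent roots always lie in a
common group. An Euler class argument then confines the $7$-spheres to
components of type $A_1$ of the root system.

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:7}, answers (1).
It states that
\[ L\cong (K\times\Sigma_1\times\cdots\times\Sigma_m)/N, \]
where $K$ is a compact connected Lie group, each $\Sigma_i$ is a diassociative
loop homeomorphic to $\bS^7$, and $N$ is a finite central subgroup.
In particular, $L$ is a Lie group if $\dim L\le 6$. Section~\ref{sec:8} deals
with (2): if the multiplication is $C^1$, then all $\Sigma_i$ are Cayley loops
(Theorem~\ref{thm:c1}). In Section~\ref{sec:9} we deform the Cayley loop
through diassociative loops which are not Moufang (Theorem~\ref{thm:ex}).
The answer to (3) is thus positive exactly in dimensions at most $6$
(Corollary~\ref{cor:hilbert}). We do not classify the loops on $\bS^7$ up to
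isomorphism. This and two other problems are stated in Section~\ref{sec:10}.

The earlier structure theory rests on one of two extra hypotheses. The first is
differentiability. The tangent algebra of an analytic diassociative loop is a
binary Lie algebra (\cite{Ma55}), and these algebras were analyzed by Grishkov
(\cite{Gr80}). For analytic and differentiable Moufang loops there is a full
Lie theory (\cite{Ku71}, \cite{Na93}, \cite{NS02}). The second hypothesis is
that the translations are equicontinuous, or that they lie in a Lie
transformation group. This is the setting of Hudson's work on loops with
invariant uniformities (\cite{Hu65}), which is closest to our results, and of
Scheerer's work on homogeneous Hopf spaces (\cite{Sch71}), where products of
Lie groups and $7$-spheres already appear. We have neither a tangent space nor
any control of the group generated by the translations. The recently announced
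proof of the Hilbert--Smith conjecture (\cite{OAI26}) would show at once that
the groups $T$ are tori, but we do not use it.

Several ingredients are adapted from classical sources. The surjectivity of
power maps is due to Hopf (\cite{Hp41a}), and the Euler class argument is
modeled on his method for non-singular bilinear maps (\cite{Hp41b}). Our
examples give continuous vector products on $\R^7$ in the sense of Eckmann
(\cite{Ec43}).

\section{Compact groups and homology manifolds}\label{sec:2}

This section collects the results that we quote. All compact groups occurring
below are metrizable and finite dimensional. A {\it protorus} is a compact
connected abelian group. We write $H'$ for the commutator group of $H$ and
$Z_0(H)$ for the identity component of its center. For (G1) and (G2) see
\cite[Chs.~8, 9]{HM06}.

\begin{description}
\item[\rm(G1)] A divisible compact abelian group is connected. A protorus $T$
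has a dense cyclic subgroup, and its character group $\hat T$ is torsion free
of rank $\dim T$. For a subspace $W\subseteq\hat T\otimes\Q$, let $T_W$ be the
annihilator of $\hat T\cap W$. Then $W\mapsto T_W$ is an order reversing
bijection onto the set of closed connected subgroups of $T$, and
$\dim T_W=\operatorname{codim}W$. In particular,
$T_{W_1}T_{W_2}=T_{W_1\cap W_2}$.

\item[\rm(G2)] If $H$ is a compact connected group, then $H'$ is a compact
connected semisimple Lie group, $H=Z_0(H)H'$, and $Z_0(H)\cap H'$ is finite.
The maximal protori of $H$ are the products of $Z_0(H)$ with the maximal tori
of $H'$. They are conjugate and cover $H$. If $H$ is locally connected, then it
is a Lie group.
\end{description}

\begin{defn}\label{def:coroot}
(a) Let $S$ be isomorphic to $\SU(2)$ or $\SO(3)$, and let
$\iota\colon\bS^3\to S$ be a covering homomorphism from the unit quaternions.
The {\it coroots of $S$} are the one-parameter groups
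\[ \gamma_u(t):=\iota(\cos t+u\sin t),\qquad u\in\Im\bH,\ |u|=1. \]
They form a $2$-sphere which does not depend on $\iota$. Conjugation by
$\gamma_u(t)$ rotates this sphere about $u$ through the angle $2t$. The coroots
are precisely the continuous homomorphisms $\R\to S$ with kernel $2\pi\Z$ if
$S\cong\SU(2)$, and with kernel $\pi\Z$ if $S\cong\SO(3)$.

(b) Let $T$ be a maximal protorus of the compact connected group $H$.
The non-zero weights of $T$ on the complexified Lie algebra of $H'$ form the
{\it root system} $R(H)\subseteq\hat T$. Each pair of roots $\pm\alpha$
determines a real root plane and a {\it root subgroup} $S_\alpha$, isomorphic
to $\SU(2)$ or $\SO(3)$. We write $\alpha^\vee$ for the coroot of $S_\alpha$
with values in $T$ and $\alpha(\alpha^\vee(t))=e^{2it}$, and we put
$T_\alpha:=T_{\Q\alpha}$. Then $T_\alpha$ centralizes $S_\alpha$,
\[ T=T_\alpha\,\alpha^\vee(\R),\qquad Z_0(H)=T_{\Spann R(H)}, \]
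and $H$ is generated by $T$ and its root subgroups.
\end{defn}

A compact metrizable space which is finite dimensional and locally contractible
is a euclidean neighborhood retract (ENR). It has finitely generated homology
and the homotopy type of a CW complex, and the Lefschetz Fixed Point Theorem
applies to it. By a {\it homology $d$-manifold} we mean an ENR $X$ with
$H_*(X,X\setminus\{x\})\cong H_*(\R^d,\R^d\setminus\{0\})$ for all $x\in X$.

\begin{description}
\item[\rm(T1)] If $A$ is a compact subset of a homology $d$-manifold $X$, then
$\check H^d(A;\Z/2)\cong H_0(X,X\setminus A;\Z/2)$ (\cite[Ch.~V]{Br97}).

\item[\rm(T2)] If $\bS^d$, $d\ge1$, is an H-space, then $d\in\{1,3,7\}$
(\cite{Ad60}).

\item[\rm(T3)] Every connected homology manifold $X$ has an index
$i(X)\in1+8\Z$. It is multiplicative on products, is inherited by connected
open subsets, and equals $1$ for manifolds. If $\dim X\ge5$ and $i(X)=1$, then
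$X$ has a resolution (\cite{Qu87}), and hence $X\times\R^2$ is a manifold by
theorems of Edwards and Daverman (\cite{Da86}).
\end{description}

We need (T3) only for the last step, in which certain homotopy spheres are
recognized as spheres.

\section{Maximal protori}\label{sec:3}

From now on $L$ is a compact metrizable diassociative loop of finite covering
dimension. We call $L$ {\it divisible} if all power maps $P_k(x)=x^k$, $k\ge1$,
are surjective.

\begin{lem}\label{lem:hopf}
If $L$ is a connected manifold, then it is divisible.
\end{lem}

\begin{proof}
The left translates of a local orientation at $1$ orient $L$, so that
$H^n(L;\Q)\ne0$ for $n=\dim L$. Let $I\subseteq H^*(L;\Q)$ be the ideal of
classes of positive degree. The multiplication pulls $u\in I$ back to
$u\otimes1+1\otimes u$ modulo $I\otimes I$. By induction,
$P_k^*u\equiv ku$ modulo $I^2$. As $I$ is nilpotent, $P_k^*$ is bijective.
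A map which is not surjective vanishes on $H^n(L;\Q)$, so $P_k$ is surjective.
\end{proof}

Until the end of Section~\ref{sec:6} we {\bf assume} that $L$ is divisible.

\begin{rem}\label{rem:basic}
(a) The closure of a subgroup of $L$ is a compact group. By (G1) and
diassociativity, any two protori $A,B\subseteq L$ therefore lie in a compact
group. The smallest one is connected, and we denote it by $\la A,B\ra$.

(b) The non-empty closed subsets of $L$ form a compact space in the Hausdorff
metric. A limit $H$ of compact connected subgroups $H_j$ is again a compact
connected subgroup, by continuity of the operations. An element which is
central in every $H_j$ is central in $H$.

(c) Every element of $\SU(2)$ or $\SO(3)$ is a commutator. Hence, if the groups
$H_j'$ in (b) are of this form, then every limit point of a sequence
$x_j\in H_j'$ lies in $H'$.
\end{rem}

\begin{lem}\label{lem:tori}
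Every element and every protorus of $L$ lies in a maximal protorus. Any two
maximal protori $T_1,T_2$ are conjugate in $\la T_1,T_2\ra$.
\end{lem}

\begin{proof}
For $x\in L$, choose $x_1=x$ and $x_{j+1}$ with $x_{j+1}^{j+1}=x_j$.
The cyclic groups generated by the $x_j$ increase, and their union is
divisible. Its closure is a protorus by (G1). A protorus of largest dimension
containing a given one is maximal, again by (G1). The last assertion follows
from (G2).
\end{proof}

\begin{defn}
We fix a maximal protorus $T$ and put $r:=\dim T$. By Lemma~\ref{lem:tori},
every protorus of $L$ has dimension at most $r$, with equality exactly for the
maximal ones. Let $\cH$ be the set of compact connected subgroups of $L$
containing $T$, and let
\[ R:=\bigcup_{H\in\cH}R(H)\subseteq\hat T. \]
The groups $T_\alpha$, $\alpha\in R$, are called {\it walls}. They have
dimension $r-1$. By Lemma~\ref{lem:tori} and Remark~\ref{rem:basic}(a), the
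members of $\cH$ cover $L$.
\end{defn}

\section{The subloop of a wall}\label{sec:4}

In this section we fix a wall $Z=T_\alpha$. Different members of $\cH$ may have
different root subgroups for $\alpha$, and we show that together they form a
subloop.

Let $\cT_Z$ be the space of maximal protori of $L$ containing $Z$, and let
$\cG_Z$ be the set of non-abelian compact connected subgroups containing $Z$ in
their center. It is non-empty because it contains the groups $TS_\alpha$.
For $H\in\cG_Z$ we have $\dim Z_0(H)+\operatorname{rank}H'\le r$. Therefore
\[ Z_0(H)=Z\quad\mbox{and}\quad H'\cong\SU(2)\ \mbox{ or }\ H'\cong\SO(3). \]
The maximal protori of $H$ belong to $\cT_Z$ and form a real projective plane
in this space. For each such protorus $T_0$, the circle $T_0\cap H'$ is a
maximal torus of $H'$. No member of $\cG_Z$ properly contains another. Two
different elements $T_1,T_2\in\cT_Z$ thus lie in exactly one member of $\cG_Z$,
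namely $\la T_1,T_2\ra$.

\begin{lem}\label{lem:circle}
For $T_0\in\cT_Z$, the circle $T_0\cap H'$ is the same for all $H\in\cG_Z$
containing $T_0$. Moreover, the groups $H'$, $H\in\cG_Z$, are all isomorphic.
\end{lem}

\begin{proof}
Any two points of $\cT_Z\setminus\{T_0\}$ lie in a projective plane from which
at most one point has been removed, so this space is connected. To each of its
points $T_1$ we assign the circle $T_0\cap\la T_0,T_1\ra'$ and the isomorphism
type of $\la T_0,T_1\ra'$. We claim that both are locally constant.

Let $T_j\to T_\infty$ in $\cT_Z\setminus\{T_0\}$, and put
$H_j:=\la T_0,T_j\ra$ and $C_j:=T_0\cap H_j'$. It suffices to find a
subsequence along which the data agree with those of $T_\infty$. We may
therefore assume that $H_j\to H$ and that all $H_j'$ are isomorphic.
By Remark~\ref{rem:basic}(b), $H$ belongs to $\cG_Z$, so that
$H=\la T_0,T_\infty\ra$. Put $C:=T_0\cap H'$.

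By Remark~\ref{rem:basic}(c), every neighborhood of $C$ contains $C_j$ for
large $j$. Choose characters $\chi_1,\ldots,\chi_{r-1}$ of $T_0$ whose common
kernel has identity component $C$. The circle group has no small subgroups, so
these characters are trivial on $C_j$ for large $j$. Then $C_j\subseteq C$, and
hence $C_j=C$.

If $H_j'\cong\SU(2)$, the involution of $C$ is central in $H_j$ for large $j$,
hence in $H$, and thus $H'\cong\SU(2)$. If $H_j'\cong\SO(3)$, then $H_j'$
contains an involution acting on $C$ by inversion. In the limit we obtain such
an involution in $H'$, so that $H'\cong\SO(3)$. This proves the claim.

The circle and the type are therefore the same for all $H\supseteq T_0$.
To compare the types of arbitrary $H_1,H_2\in\cG_Z$, choose different maximal
protori $T_i\subseteq H_i$ and compare both groups with $\la T_1,T_2\ra$.
\end{proof}

\begin{defn}
We put $L_Z:=\bigcup_{H\in\cG_Z}H'$. We write $\Gamma_H$ for the sphere of
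coroots of $H'$ and $\Gamma:=\bigcup_{H\in\cG_Z}\Gamma_H$, with the topology of
uniform convergence.
\end{defn}

If $\gamma\in\Gamma$, then $Z\gamma(\R)\in\cT_Z$. Lemma~\ref{lem:circle} and
the description of coroots by their kernels show that $\gamma\in\Gamma_H$ for
every $H\in\cG_Z$ containing this protorus. Consequently:
\begin{equation}\label{eq:two}
\mbox{Any two }\gamma_1,\gamma_2\in\Gamma\mbox{ lie in some }\Gamma_H,
\mbox{ and $H$ is unique if }\gamma_2\ne\gamma_1^{\pm1}.
\end{equation}
We also see that the pair $(\alpha^\vee)^{\pm1}$ depends only on $Z$.
As $T=Z\alpha^\vee(\R)$, the only roots with wall $Z$ are $\pm\alpha$, and
$\alpha^\vee$ does not depend on the member of $\cH$ in which it is computed.

\begin{prop}\label{prop:sigma}
The set $L_Z$ is a closed subloop, and $\Gamma$ is compact and path connected.
Let $\Sigma_Z$ be the suspension of $\Gamma$, obtained from
$\Gamma\times[0,\pi]$ by collapsing the two ends to points $1$ and $-1$.
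Then $\Sigma_Z$ is a simply connected compact ENR, and it is a diassociative
topological loop such that:
\begin{description}
\item[\rm(i)] $p\colon\Sigma_Z\to L_Z$, $(\gamma,t)\mapsto\gamma(t)$, is a
covering homomorphism of degree $1$ or $2$.
\item[\rm(ii)] The suspension of each $\Gamma_H$ is a subgroup, identified with
$\bS^3$ by $(\gamma_u,t)\mapsto\cos t+u\sin t$. Any two elements of $\Sigma_Z$
lie in one of these subgroups.
\end{description}
\end{prop}

\begin{proof}
{\bf Step 1:} Every element of $L_Z$ is a value of a coroot. By \eqref{eq:two},
any two elements lie in a common group $H'$, so $L_Z$ is a subloop. Applying
\eqref{eq:two} with $\gamma_2=\alpha^\vee$, we find that $L_Z$ is already the
union of the groups $H'$ with $T\subseteq H\in\cG_Z$.

Let $x_j\to x$ with $x_j\in H_j'$ and $H_j\in\cG_Z$. We may assume that
$H_j\to H$, and then $x\in H'$ by Remark~\ref{rem:basic}(c). Either $H$ is
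abelian and $x=1$, or $H\in\cG_Z$. Hence $L_Z$ is closed. The continuous map
\begin{equation}\label{eq:orbit}
L_Z\to\Gamma,\qquad g\mapsto g\alpha^\vee g^{-1},
\end{equation}
is surjective by \eqref{eq:two}, so $\Gamma$ is compact. It is path connected
by \eqref{eq:two}, and its suspension is therefore simply connected.

{\bf Step 2:} The map $p$ is well defined, continuous and surjective, and by
\eqref{eq:two} its fibers can be computed in the groups $H'$. In the case of
$\SU(2)$ it is bijective. In the case of $\SO(3)$ its fibers are the orbits of
the free involution $(\gamma,t)\mapsto(\gamma^{-1},\pi-t)$. In both cases $p$
is a covering. Thus $1\in L_Z$ is the vertex of a conical neighborhood. Since
translations are homeomorphisms, $L_Z$ is locally contractible. It follows that
$L_Z$ and $\Sigma_Z$ are ENRs.

{\bf Step 3:} The multiplication of $L_Z$ lifts to a continuous map
$\Sigma_Z\times\Sigma_Z\to\Sigma_Z$ sending $(1,1)$ to $1$. By uniqueness of
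lifts, it agrees with quaternion multiplication on the suspension of each
$\Gamma_H$. Together with \eqref{eq:two}, this proves (ii). The inverse of
$(\gamma,t)$ is $(\gamma^{-1},t)$ in each of these groups. Hence
$x^{-1}(xy)=y=(yx)x^{-1}$ for all $x,y$, and $\Sigma_Z$ is a diassociative
topological loop.
\end{proof}

\section{Thin and thick walls}\label{sec:5}

We keep the wall $Z=T_\alpha$ and determine the homotopy type of
$\Sigma:=\Sigma_Z$.

\begin{prop}\label{prop:37}
The space $\Sigma$ is a homology $d$-manifold homotopy equivalent to $\bS^d$,
where $d=3$ or $d=7$. We have $d=3$ if and only if $\cG_Z$ has only one member.
\end{prop}

\begin{proof}
Consider cohomology over a field. Since $\Sigma$ is a suspension, all products
of classes of positive degree vanish. If $a,b$ are homogeneous of positive
degree and $\mu$ is the multiplication, it follows that
\[ 0=\mu^*(ab)=\mu^*(a)\mu^*(b)=a\otimes b\pm b\otimes a. \]
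Thus $a$ and $b$ are linearly dependent, and the reduced cohomology has total
dimension at most $1$ over every field.

Translation by an element $x\ne1$ has no fixed point and is homotopic to the
identity, so the Euler characteristic of $\Sigma$ is $0$. Hence $\Sigma$ has
the rational cohomology of a sphere $\bS^d$. By the Universal Coefficient
Theorem its integral homology has no torsion. Being simply connected, $\Sigma$
is homotopy equivalent to $\bS^d$, and (T2) gives $d\in\{3,7\}$.

The set $\Sigma\setminus\{1\}$ is an open cone, so
$H_*(\Sigma,\Sigma\setminus\{1\})\cong\tilde H_*(\bS^d)$. By homogeneity,
$\Sigma$ is a homology $d$-manifold. Suppose that $d=3$, and let $S\cong\bS^3$
be one of the subgroups in Proposition~\ref{prop:sigma}(ii). Then
$H_0(\Sigma,\Sigma\setminus S;\Z/2)\ne0$ by (T1). Since $\Sigma$ is path
connected, $S=\Sigma$, and $\cG_Z$ has only one member. The converse is clear.
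\end{proof}

\begin{defn}
We call $Z$ and the roots $\pm\alpha$ {\it thin} if $d=3$ and {\it thick} if
$d=7$. We put $h_\alpha:=(d-1)/2\in\{1,3\}$ and
\[ E_\alpha:=\{\varepsilon\in\Gamma\colon
\varepsilon(\pi/2)\,\alpha^\vee\,\varepsilon(\pi/2)^{-1}=(\alpha^\vee)^{-1}\}. \]
This compact set is the disjoint union of the equators orthogonal to
$\alpha^\vee$ in the spheres $\Gamma_H$, $T\subseteq H\in\cG_Z$. Conjugation by
$t\in T$ rotates each equator through the angle $\arg\alpha(t)$. Identifying
$T/\ker\alpha$ with the circle group $\T$ by means of $\alpha$, we obtain a free
continuous action of $\T$ on $E_\alpha$. By \cite{Gl50}, the quotient map
$E_\alpha\to B_\alpha:=E_\alpha/\T$ is a principal bundle. We write
$e_\alpha\in\check H^2(B_\alpha;\Q)$ for its Euler class.
\end{defn}

\begin{lem}\label{lem:euler}
The space $\Sigma$ is the double suspension of $E_\alpha$. Moreover,
$e_\alpha^{h_\alpha-1}\ne0$ and $e_\alpha^{h_\alpha}=0$.
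\end{lem}

\begin{proof}
Consider the continuous map
\[ E_\alpha\times[0,\pi]\to\Gamma,\qquad
(\varepsilon,\theta)\mapsto
\varepsilon(\theta/2)\,\alpha^\vee\,\varepsilon(\theta/2)^{-1}. \]
It introduces polar coordinates on each sphere $\Gamma_H$ through
$\alpha^\vee$. By \eqref{eq:two} and compactness, it identifies $\Gamma$ with
the suspension of $E_\alpha$. Hence $E_\alpha$ is finite dimensional and has
the \v Cech cohomology of $\bS^{2h-1}$, where $h=h_\alpha$.

By the Gysin sequence, multiplication by $e_\alpha$ is injective on
$\check H^{2j}(B_\alpha;\Q)$ for $j\ne h-1$. This gives $e_\alpha^{h-1}\ne0$.
If $e_\alpha^h\ne0$, then no power of $e_\alpha$ vanishes. But $B_\alpha$ embeds
locally into $E_\alpha$ and is therefore finite dimensional.
\end{proof}

\section{The root system}\label{sec:6}

To compare different walls we need groups containing $T$ and several prescribed
root subgroups. The following lemma obtains them from just two protori, each of
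which contains only a part of $T$.

\begin{lem}\label{lem:amalgam}
Let $H_1,H_2\in\cH$ and $W_i:=\Spann R(H_i)$. If $W_1\cap W_2=\{0\}$, then
$H_1$ and $H_2$ lie in some $H\in\cH$ with $\Spann R(H)=W_1+W_2$.
\end{lem}

\begin{proof}
Choose $X_i$ in the Lie algebra of $H_i'$ with a non-zero component in every
root plane, and a maximal protorus $A_i$ of $H_i$ containing $\exp(\R X_i)$.
Put $H:=\la A_1,A_2\ra$. Since $A_i\supseteq Z_0(H_i)=T_{W_i}$, the group $H$
contains $T_{W_1}T_{W_2}=T$.

The Lie algebra of $H\cap H_i'$ is thus $T$-invariant and contains $X_i$.
The root planes are pairwise inequivalent non-trivial irreducible real
$T$-modules, so it contains all of them. Hence $H_i\subseteq H$. Finally,
$T_{W_1+W_2}$ lies in both $A_i$ and is therefore central in $H$, so that
$R(H)\subseteq W_1+W_2$.
\end{proof}

By induction, any family of root subgroups with linearly independent roots lies
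in a member of $\cH$ whose roots span the same space.

\begin{lem}\label{lem:rootsystem}
The set $R$, with the coroots $\alpha^\vee$, is a finite reduced root system in
its span.
\end{lem}

\begin{proof}
We saw in Section~\ref{sec:4} that $R\cap\Q\alpha=\{\pm\alpha\}$. By
Lemma~\ref{lem:amalgam}, any two roots $\alpha,\beta$ belong to some $R(H)$.
Therefore $\la\beta,\alpha^\vee\ra$ is an integer of absolute value at most
$3$, and $s_\alpha\beta=\beta-\la\beta,\alpha^\vee\ra\alpha$ lies in $R$.
There is also an $H\in\cH$ with $\Spann R(H)=\Spann R$. Each $\beta\in R$ is
determined by the numbers $\la\beta,\alpha^\vee\ra$, $\alpha\in R(H)$, so $R$
is finite.
\end{proof}

\begin{prop}\label{prop:thick}
A thick root $\beta$ is orthogonal to every root $\alpha\ne\pm\beta$.
\end{prop}

\begin{proof}
Let $\alpha\ne\pm\beta$ be roots with $k:=-\la\alpha,\beta^\vee\ra\ne0$.
We show that $h_\beta=1$. Put $\delta:=s_\beta\alpha=\alpha+k\beta$.

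For $\varepsilon\in E_\alpha$ and $\eta\in E_\beta$, Lemma~\ref{lem:amalgam}
provides an $H\in\cH$ containing the two corresponding root subgroups. In $H$,
the element $\eta(\pi/2)$ normalizes $T$ and represents $s_\beta$. We thus
obtain a continuous map
\[ F\colon E_\alpha\times E_\beta\to E_\delta,\qquad
F(\varepsilon,\eta):=\eta(\pi/2)\,\varepsilon\,\eta(\pi/2)^{-1}. \]
It commutes with conjugation by $T$, because this can be checked in the group
$H$. Since $(\alpha,\beta)\colon T\to\T^2$ is surjective, this means that
\[ F(a\varepsilon,b\eta)=ab^kF(\varepsilon,\eta)\qquad\mbox{for }a,b\in\T. \]
The induced map $B_\alpha\times B_\beta\to B_\delta$ therefore pulls $e_\delta$
back to $e_\alpha\otimes1+k(1\otimes e_\beta)$. By Lemma~\ref{lem:euler}, the
power of this class with exponent $h_\alpha+h_\beta-2$ is a non-zero multiple
of $e_\alpha^{h_\alpha-1}\otimes e_\beta^{h_\beta-1}$, which is non-zero by the
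K\"unneth Theorem. Hence
\[ h_\delta\ge h_\alpha+h_\beta-1. \]
The same argument for the pair $(\delta,\beta)$ gives
$h_\alpha\ge h_\delta+h_\beta-1$. Adding the two inequalities, we get
$h_\beta=1$.
\end{proof}

\section{The structure theorem}\label{sec:7}

We now assemble the factors, first for divisible loops and then for manifolds.
A subgroup is called {\it central} if its elements commute and associate with
all elements of the loop.

\begin{thm}\label{thm:div}
Let $L$ be a divisible compact metrizable diassociative loop of finite
dimension, and let $\Sigma_1,\ldots,\Sigma_m$ be the loops attached to its thick
walls. Then there are a compact connected subgroup $K$ and a finite central
subgroup $N\subseteq Z(K)\times\{\pm1\}^m$ such that
\[ L\cong(K\times\Sigma_1\times\cdots\times\Sigma_m)/N \]
as topological loops.
\end{thm}

\begin{proof}
{\bf Step 1:} Let $\pm\alpha_1,\ldots,\pm\alpha_m$ be the thick roots and $R_0$
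the set of thin roots. By Proposition~\ref{prop:thick}, $R$ is the direct sum
of $R_0$ and the systems $\{\pm\alpha_i\}$. Applying Lemma~\ref{lem:amalgam} to
a base of $R_0$, we find an $H_0\in\cH$ such that $R(H_0)$ contains this base
and lies in $R\cap\Spann R_0=R_0$. As $R(H_0)$ is invariant under the simple
reflections, it equals $R_0$. We put
\[ K:=T_{\Spann R}\,H_0'. \]

{\bf Step 2:} Let $p_i\colon\Sigma_i\to L_i\subseteq L$ be the coverings from
Proposition~\ref{prop:sigma}. Recall that $L_i$ is the union of all root
subgroups for $\alpha_i$. Choose one such subgroup $S_i$ for each $i$.
By Lemma~\ref{lem:amalgam}, the groups $H_0,S_1,\ldots,S_m$ lie in some
$H\in\cH$. Its root system is $R$, so that
\begin{equation}\label{eq:full}
H=KS_1\cdots S_m,\quad\mbox{with pairwise commuting factors}.
\end{equation}
Since the $S_i$ were arbitrary, elements taken from two different members of
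the list $K,L_1,\ldots,L_m$ commute.

A member of $\cH$ is generated by $T$ and one root subgroup for each of its
pairs of roots, and a thin root has only one root subgroup in $L$. Every member
of $\cH$ is therefore contained in a group of the form \eqref{eq:full}. It
follows that
\[ \varphi\colon K\times\Sigma_1\times\cdots\times\Sigma_m\to L,\qquad
\varphi(k,x_1,\ldots,x_m):=k\,p_1(x_1)\cdots p_m(x_m), \]
is independent of the bracketing, continuous and surjective.

{\bf Step 3:} We show that $\varphi$ is a homomorphism. Let
$a=(k,x_1,\ldots,x_m)$ and $b=(l,y_1,\ldots,y_m)$. The elements
$k,p_1(x_1),\ldots,p_m(x_m)$ lie in different factors of a group of the form
\eqref{eq:full}, hence in a single protorus $A$. Likewise, the elements
belonging to $b$ lie in a protorus $B$. All $2m+2$ elements thus lie in the
group $\la A,B\ra$. Using the commutation relations from Step 2 in this group,
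we obtain $\varphi(a)\varphi(b)=\varphi(ab)$.

{\bf Step 4:} If $\varphi(a)=1$, then \eqref{eq:full} shows that $k$ is central
in $K$ and that $p_i(x_i)$ is central in $S_i$. Thus $x_i=\pm1$, and these signs
determine $k$. Hence $N:=\ker\varphi$ is a finite subgroup of
$Z(K)\times\{\pm1\}^m$, and it is central by Proposition~\ref{prop:sigma}(ii).
The fibers of $\varphi$ are the cosets of $N$, and the theorem follows by
compactness.
\end{proof}

\begin{thm}\label{thm:main}
Let $L$ be a diassociative topological loop whose underlying space is a compact
connected manifold. Then
\[ L\cong(K\times\Sigma_1\times\cdots\times\Sigma_m)/N, \]
where $K$ is a compact connected Lie group, $N$ is a finite central subgroup,
and each $\Sigma_i$ is a diassociative loop homeomorphic to $\bS^7$ in which any
two elements lie in a subgroup isomorphic to $\SU(2)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hopf}, Theorem~\ref{thm:div} applies. The product
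$K\times\prod_i\Sigma_i$ is a finite covering space of $L$, hence a manifold.
In particular $K$ is locally connected, so it is a Lie group by (G2).

Each $\Sigma_j$ is a homology $7$-manifold, and (T3) gives
$\prod_j i(\Sigma_j)=1$. As all factors lie in $1+8\Z$, they equal $1$.
By Lemma~\ref{lem:euler}, $\Sigma_j$ has an open subset homeomorphic to
$E_{\alpha_j}\times\R^2$. Therefore $E_{\alpha_j}$ is a connected homology
$5$-manifold of index $1$, and this open subset is a manifold by (T3).
By homogeneity, $\Sigma_j$ is a manifold. It is homotopy equivalent to $\bS^7$,
and hence homeomorphic to $\bS^7$ by the topological Poincar\'e Theorem
(\cite{New66}).
\end{proof}

\begin{cor}\label{cor:six}
A diassociative topological loop on a compact connected manifold of dimension
at most $6$ is a Lie group.
\end{cor}

\begin{cor}
A compact simply connected manifold carries the structure of a diassociative
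topological loop if and only if it is homeomorphic to $K\times(\bS^7)^m$ for a
compact Lie group $K$ and some $m\ge0$.
\end{cor}

Both corollaries are immediate from Theorem~\ref{thm:main}: in the first we
must have $m=0$, and in the second $N$ is trivial.

\section{Loops of class $C^1$}\label{sec:8}

In this section we show that one derivative determines the spherical factors.
The point is that operations defined separately on the $3$-dimensional
subgroups become linear on a common tangent space.

\begin{thm}\label{thm:c1}
Let $L$ be a diassociative topological loop on a compact connected manifold.
Suppose that the multiplication is $C^1$ for some $C^1$-structure on $L$.
Then the factors $\Sigma_i$ are isomorphic to the Cayley loop. In particular,
$L$ is isomorphic, as a topological loop, to an analytic Moufang loop.
\end{thm}

\begin{proof}
{\bf Step 1:} Every continuous homomorphism $\gamma\colon\R\to L$ is $C^1$.
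This follows from the classical smoothing argument. In a chart around $1$, put
\[ F(x):=\frac1c\int_0^c x\gamma(s)\,ds. \]
For small $c>0$, this map is $C^1$ near $1$ with invertible differential, and
$F(\gamma(t))=\frac1c\int_t^{t+c}\gamma(s)\,ds$ is $C^1$ in $t$. Thus $\gamma$
is $C^1$ near $0$, and everywhere by translation. Translation also shows that
$\gamma$ is constant if $\gamma'(0)=0$.

{\bf Step 2:} Fix a thick wall $Z$ and use the notation of
Section~\ref{sec:4}. For $H\in\cG_Z$, the covering
$\iota\colon\bS^3\to H'$ is $C^1$ near $1$ as a map into $L$. To see this, use
Step 1 and the coordinates $e^{it_1}e^{jt_2}e^{kt_3}$. Its differential embeds
$\Im\bH$ as a subspace $V_H\subseteq T_1L$. By \eqref{eq:two}, any two vectors
of
\[ V:=\bigcup_{H\in\cG_Z}V_H=\{s\gamma'(0)\colon s\in\R,\ \gamma\in\Gamma\} \]
lie in some $V_H$, so that $V$ is a linear subspace. The vectors
$\gamma_1'(0)$ and $\gamma_2'(0)$ are linearly independent unless
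$\gamma_2=\gamma_1^{\pm1}$. Hence the norms and vector products of the spaces
$V_H\cong\Im\bH$ define unambiguous functions $|X|$ on $V$ and $X\times Y$ on
$V^2$.

{\bf Step 3:} Let $X=\gamma'(0)$ with $\gamma\in\Gamma$, and let $D_t$ be the
differential at $1$ of conjugation by $\gamma(t)$. On each $V_H$ containing
$X$, it is the rotation about $X$ through the angle $2t$. Therefore
\[ X\times Y=\tfrac12(D_{\pi/4}-D_{-\pi/4})Y\qquad\mbox{for all }Y\in V. \]
The vector product is thus linear in the second variable, and by
antisymmetry it is bilinear. For $X\ne0$, the operator
$Y\mapsto X\times(X\times Y)$ annihilates $X$ and induces multiplication by
$-|X|^2$ on $V/\R X$. Its trace is $-(\dim V-1)|X|^2$, so $|X|^2$ is a
quadratic form. Let $\la\cdot,\cdot\ra$ be the associated scalar product.

{\bf Step 4:} On $\R\oplus V$ we define the bilinear product
\[ (a,X)(b,Y):=(ab-\la X,Y\ra,\ aY+bX+X\times Y). \]
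Any two elements lie in a subalgebra $\R\oplus V_H\cong\bH$, so the euclidean
norm is multiplicative. Since $Z$ is thick, $\dim V>3$, and Hurwitz's Theorem
shows that $\R\oplus V$ is the octonion algebra. The map
\[ \Sigma_Z\to\bS^7,\qquad(\gamma,t)\mapsto(\cos t,\ \sin t\cdot\gamma'(0)), \]
is a bijective homomorphism by Proposition~\ref{prop:sigma}(ii). The derivative
at $0$ of $g\alpha^\vee g^{-1}$ depends continuously on $g$, and
\eqref{eq:orbit} is a quotient map. Hence $\gamma\mapsto\gamma'(0)$ is
continuous, and our homomorphism is a homeomorphism.
\end{proof}

\section{A family of loops on the $7$-sphere}\label{sec:9}

We construct new loops by moving the quaternion subalgebras of the octonions
$\bO$ against each other.

Let $\cA\cong G_2/\SO(4)$ be the compact manifold of all $3$-dimensional
subspaces $A\subseteq\Im\bO$ for which $\R\oplus A$ is a subalgebra. Each
$2$-plane $P\subseteq\Im\bO$ lies in exactly one $A(P)\in\cA$, and $A(P)$
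depends smoothly on $P$. We write $A(u,v)$ if $P$ is spanned by $u$ and $v$.

Fix $A_0\in\cA$, orthonormal vectors $y,z\in A_0$ and an imaginary unit vector
$x\perp A_0$. Put $w:=yz$. Each of the four spaces
\begin{equation}\label{eq:four}
A(x,y),\quad A(z,x),\quad A(xy,zx),\quad A(x,w)
\end{equation}
contains a non-zero vector orthogonal to $A_0$, so none of them equals $A_0$.
Choose a smooth function $f$ on $\cA$ which vanishes at these four points and
satisfies $f(A_0)=1$. Let $\rho_\theta\in\SO(\bO)$ be the rotation through the
angle $\theta$ in the oriented plane with basis $(w,x)$, fixing its orthogonal
complement. We put
\[ \psi_s(A):=\rho_{sf(A)},\qquad A_s:=\psi_s(A)A. \]

\begin{lem}\label{lem:planes}
There is an $s_0\in(0,1)$ such that, for $0\le s\le s_0$ and every $2$-plane
$P'\subseteq\Im\bO$, exactly one $A\in\cA$ satisfies $P'\subseteq A_s$.
\end{lem}

\begin{proof}
The maps $\Psi_s(P):=\psi_s(A(P))P$ form a smooth family of self-maps of the
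compact Grassmannian of $2$-planes, and $\Psi_0$ is the identity. Hence
$\Psi_s$ is a diffeomorphism for small $s$. The assignment
$A\mapsto\psi_s(A)^{-1}P'$ is a bijection from the set of all $A$ with
$P'\subseteq A_s$ onto $\Psi_s^{-1}(P')$.
\end{proof}

For $a,b\in\bS^7\subseteq\bO$, choose $A\in\cA$ with $a,b\in\R\oplus A_s$ and
define
\begin{equation}\label{eq:star}
a*_sb:=\psi_s(A)\big(\psi_s(A)^{-1}a\cdot\psi_s(A)^{-1}b\big).
\end{equation}

\begin{thm}\label{thm:ex}
For $0<s\le s_0$, formula \eqref{eq:star} defines a diassociative topological
loop on $\bS^7$ which is not Moufang. These loops fall into continuum many
isomorphism classes of topological loops.
\end{thm}

\begin{proof}
If $\Im a$ and $\Im b$ are linearly independent, then $A$ is unique by
Lemma~\ref{lem:planes}. Otherwise $a$ and $b$ lie in a plane $\R\oplus\R u$, and
\eqref{eq:star} gives $ab$ for every admissible $A$. Thus $*_s$ is well
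defined. The graph of $(s,a,b)\mapsto a*_sb$ is a continuous image of the
compact set of all admissible $(s,A,a,b)$, so this map is continuous. The unit
spheres of the spaces $\R\oplus A_s$ are groups under $*_s$, with unit $1$ and
inversion $a\mapsto\bar a$. Any two elements lie in one of them, so we have a
diassociative topological loop.

On the subalgebras belonging to \eqref{eq:four}, the product is unchanged.
Since $\rho_s$ fixes $y$ and $z$, we have
\[ y*_sz=w_s:=\cos s\cdot w+\sin s\cdot x\in A(x,w). \]
Using the Moufang identity in $\bO$, we obtain
\[ (x*_sy)*_s(z*_sx)=(xy)(zx)=xwx,\qquad (x*_s(y*_sz))*_sx=xw_sx. \]
These elements differ because $w_s\ne w$. Hence the continuous function
\[ \Delta(s):=\max_{a,b,c\in\bS^7}
\big|(a*_sb)*_s(c*_sa)-(a*_s(b*_sc))*_sa\big| \]
vanishes at $0$ and is positive on $(0,s_0]$.

It remains to see that $\Delta(s)$ is an isomorphism invariant. Powers are the
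same for all the products $*_s$. The one-parameter groups with kernel $2\pi\Z$
are therefore the curves $\cos t+u\sin t$, where $u$ is an imaginary unit
vector. An isomorphism of topological loops permutes them and thus preserves
real parts. Since $\Re(a*_s\bar b)$ is the euclidean scalar product of $a$ and
$b$, the isomorphism is an isometry, and so it preserves $\Delta$.
\end{proof}

\begin{cor}\label{cor:hilbert}
For $n\ge0$, the following are equivalent:
\begin{description}
\item[\rm(i)] Every diassociative topological loop on a compact connected
$n$-manifold is isomorphic to an analytic loop.
\item[\rm(ii)] Every such loop has a $C^1$-structure for which the
multiplication is $C^1$.
\item[\rm(iii)] $n\le6$.
\end{description}
\end{cor}

\begin{proof}
Corollary~\ref{cor:six} gives (iii) $\Rightarrow$ (i), and (i) clearly implies
(ii). For $n\ge7$ and $0<s\le s_0$, the loop $(\bS^7,*_s)\times\T^{n-7}$ is not
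Moufang. By Theorem~\ref{thm:c1}, it violates (ii).
\end{proof}

\section{Perspectives}\label{sec:10}

Our results leave the following questions open.

\begin{prob} (Spherical factors) Classify the diassociative loops $\Sigma$ on
$\bS^7$. Can each of them be deformed into the Cayley loop? Is
$\Sigma/\{\pm1\}$ always homeomorphic to real projective $7$-space?
\end{prob}

\begin{prob} (Divisibility) Is every compact connected diassociative loop of
finite dimension divisible? A positive answer would extend
Theorem~\ref{thm:div} to all metrizable loops of this kind.
\end{prob}

\begin{prob} (Non-compact loops) Does every diassociative loop on a connected
manifold contain a compact subloop as a deformation retract?
\end{prob}

\end{document}
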